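\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\DMb}{\overline{DM}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sY}{\mathsf{Y}}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
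\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{para}[theorem]{}

\title[Motivic intersection complexes in arbitrary dimension]{On motivic intersection complexes and weight truncations in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that every variety, in any characteristic, carries a constructible motive whose realization is non-zero and whose perverse cohomology sheaves are direct sums of copies of the intersection complex. In characteristic zero we prove that the intersection complex itself is motivic, modulo motives with zero realization, after extending coefficients to a finite algebra over the base field. Over any field of positive characteristic no extension is needed, and S.~Morel's weight truncations lift, for all weight profiles, to the same quotient of the category of constructible motives.
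\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{} Let $DM(X)$ be the triangulated category of constructible motivic sheaves with rational coefficients on a variety $X$. The conjectural motivic $t$-structure would provide an object of $DM(X)$ realizing to the intersection complex $IC_X$. The weight truncations of S.~Morel \cite[\S 3]{Morel} offer another route to such an object. They are attached to $t$-structures on mixed complexes which sort cohomology sheaves by weight and ignore degrees. In the form given by Nair and Vaish \cite[\S 3.1]{NV}, there is one truncation $w_{\le D}$ for each monotone step function $D$, called a weight profile. If $j:U\hookrightarrow X$ is a regular dense open subset and $\id\le D\le \dim X$, one puts
\[
EC^D_X=w_{\le D}Rj_*\Q_U .
\]
The constant profile $D=\dim X$ gives $IC_X$.

\subsection{} Vaish \cite{Vaish} lifted three of these truncations to motives over an arbitrary field. He treated the profiles $\id$ and $\id+1$ on cohomological motives, and one further profile $F$ on a subcategory of motives over a threefold. The last of these yields a motivic intersection complex in dimension three. Rastogi and Vaish \cite{RV} have since shown that in characteristic zero it is a Chow motive satisfying the characterization of Wildeshaus \cite{W1}. In higher dimension, motivic intersection complexes have been constructed for special varieties, such as Baily--Borel compactifications \cite{W2,VaishShimura}.

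For an arbitrary variety in characteristic zero, the results known to us take place in other categories. The projectors of the decomposition theorem are motivated in the sense of Andr\'e, by de Cataldo and Migliorini \cite{dCM}. The intersection complex is a perverse Nori motive \cite{IM}, and hence, by Tubach \cite{Tubach}, a module over a certain commutative algebra in motives over the base field. That algebra is not known to be constructible, so this does not produce an object of $DM(X)$.

\subsection{} In this article we remove the restriction on the dimension. Call a constructible motive a \emph{phantom} if its realizations vanish, and let $\DMb(X)$ be the idempotent completion of the quotient of $DM(X)$ by the phantoms. The conservativity conjecture predicts that $\DMb(X)=DM(X)$.

For $k\subset\C$, a \emph{finite algebra} is a commutative algebra $A$ in $\DMb(k)$ whose Betti realization behaves like an Artinian local ring with residue field $\Q$ (see \ref{def:finite}). The constructible $A$-modules on $X$ form a category $\DMb(X;A)$, and the Betti realization $R$ extends to a conservative functor $R_A$ on it. The essential feature of a finite algebra is that the motive underlying such a module again belongs to $\DMb(X)$.

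\begin{theorem*}
Let $X$ be an irreducible variety of dimension $d$ over a field $k$, and let $j:U\hookrightarrow X$ be a regular dense open subset.
\begin{itemize}
\item (See \ref{thm:lift}, \ref{thm:IC0}) Let $k\subset\C$. Then there are a finite algebra $A$ and an object $IM_X\in\DMb(X;A)$ such that
\[
j^*IM_X\cong A_U\qquad\text{and}\qquad R_A(IM_X)\cong IC_X .
\]
\item (See \ref{thm:base}) Let $k$ be any field of characteristic $p>0$. Then every weight profile $D$ defines a $t$-structure $({}^w\DMb^{\le D}(X),{}^w\DMb^{>D}(X))$ on the whole of $\DMb(X)$.
\item (See \ref{prop:real}, \ref{thm:ICp}) In characteristic $p$, the objects $EM^D_X=w_{\le D}j_*1_U$ satisfy $R_\ell(EM^D_X)\cong EC^D_X$ for all monotone $D$ with $\id\le D\le d$ and all primes $\ell\ne p$. In particular $R_\ell(EM^d_X)\cong IC_X$.
\end{itemize}
\end{theorem*}

Every variety in characteristic zero is defined over a subfield of $\C$, so no variety is excluded. Over an infinite field of characteristic $p$, the complex $EC^D_X$ is defined by spreading out (see \ref{para:EC}).

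\subsection{} Our main application is a statement about $DM(X)$ itself, in which neither a quotient nor an algebra appears.

\begin{theorem*}[See \ref{thm:constructible}]
Let $X$ be an irreducible variety of dimension $d$ over a subfield of $\C$ or over a field of characteristic $p$. Then there are a constructible motive $N\in DM(X)$ and a non-zero finite dimensional graded vector space $T$ such that the realization of $N$ satisfies
\[
{}^pH^{d+i}(R(N))\cong IC_X[d]\otimes T^i\qquad\text{for all }i.
\]
In characteristic $p$ one can arrange that $R_\ell(N)\cong IC_X\oplus IC_X[1]$ for all $\ell\ne p$, and the same holds for each $EC^D_X$.
\end{theorem*}

\subsection{} One would like to have the $t$-structures on $DM(X)$ itself, for all profiles and all fields. We fall short of this in two ways. The first is the quotient by phantoms. In characteristic $p$ we show that it can be dropped from our construction exactly when there are no phantoms over $\Fp$ (see \ref{prop:conserv}). The second is that in characteristic zero we only lift the truncation of $j_*1_U$ which gives $IC_X$. There we do not construct $t$-structures, we do not remove the algebra $A$, and we do not claim that $IM_X$ is unique. In the cases that it covers, the theorem of \cite{Vaish} therefore remains more precise than ours.

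\subsection{} The construction in \cite{Vaish} starts from Murre's Chow--K\"unneth projectors, which limits it to small weights. We use no such projectors. Morphisms between two motives $M,N$ on $X$ are governed by a motive $[M,N]$ over the base field, and we modify or decompose that motive instead.

In characteristic zero, consider a morphism $F\to 1$ which vanishes in the realization, where $F$ has cohomology in even degrees only. Its Koszul algebra is finite, because exterior algebras are finite dimensional. After all such morphisms have been killed, motives over $k$ are described by the representations of an affine group $G$ of cohomological dimension at most one. Let $\pi$ be a resolution of $X$. We do not know that the projector onto $IC_X\subset R\pi_*\Q$ is $G$-invariant. However, the vanishing of $H^2(G,-)$ makes the corresponding projective module equivariant, and this is enough to build $IM_X$ from $\pi_*1$ by cones and retracts.

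In characteristic $p$, Frobenius splits $[M,N]$ by weights, in the manner of Katz and Messing \cite{KM}. For a suitable pure object $P$, the weight zero part of $[P,P]$ is a separable algebra by Deligne's semisimplicity theorem. A tensor product over this algebra cuts out the lowest weight piece of the motive of a smooth projective family. We then use the punctual gluing of Vaish \cite{VaishPunctual}.

Several tools are borrowed. Bondarko \cite{Bondarko} combined conservativity with generation by even and odd motives in his study of numerical motives. Tannakian categories attached to tensor categories with a faithful fibre functor are studied by O'Sullivan \cite{OS}. The calculus of ghosts is that of Christensen \cite{Chr}, and the construction of an equivariant structure follows classical Clifford theory.

\subsection{Outline} Section \ref{sec:prelim} collects facts on motives and phantoms, and two lemmas on tensor categories. Section \ref{sec:zero} constructs finite algebras and proves a lifting theorem for direct summands in characteristic zero. Section \ref{sec:p}, which is independent of it, constructs the weight truncations in characteristic $p$. Section \ref{sec:app} contains the applications.

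\subsection*{Notation} Schemes are separated and of finite type over a field, and locally closed subsets carry the reduced structure. We normalize $IC_X$ so that its restriction to $U$ is the constant sheaf in degree $0$. We write $\Hom^*(K,L)=\bigoplus_i\Hom(K,L[i])$ and $\fib(f)=\cone(f)[-1]$. A thick subcategory is a triangulated subcategory closed under retracts.

\section{Preliminaries}\label{sec:prelim}

\subsection{Motivic sheaves and realizations}

\begin{para}\label{para:DM}
We take $DM(X)$ to be the category of constructible Beilinson motives \cite{CD}, with its structure of symmetric monoidal stable $\infty$-category. Morphisms, triangles and idempotents are understood in the homotopy category. We use the following facts.
\begin{enumerate}[(1)]
\item These categories have the six operations and satisfy localization, base change, absolute purity, separatedness and continuity (\cite{CD}; see the list in \cite[\S 2.6]{Vaish}). In particular $DM(X)$ is unchanged on passing to $X_{red}$ or to the perfect closure of the base field.
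\item For a perfect field $K$, the category $DM(K)$ is Voevodsky's category of geometric motives. It is rigid. As a thick subcategory it is generated by the objects $h(Y)(n)$, where $h(Y)=f_*1_Y$ for $f:Y\to\Spec K$ smooth and projective. It is also generated by the Tate twists of the homological motives of smooth affine varieties.
\item In characteristic $p$ there are $\ell$-adic realizations $R_\ell:DM(X)\to D^b_c(X,\Q_\ell)$ for $\ell\ne p$ \cite[\S 7.2]{CDet}. Over $k\subset\C$ there is the Betti realization $R:DM(X)\to D^b_c(X(\C),\Q)$ \cite{Ayoub}. These functors are symmetric monoidal, and commute with the six operations and with pullback along field extensions. See \cite[\S 1]{Tubach} for their $\infty$-categorical form.
\end{enumerate}
By \emph{the realizations} we mean all the $R_\ell$ in characteristic $p$, and the Betti realization over $k\subset\C$.
\end{para}

\subsection{Phantoms}

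\begin{definition}
An object of $DM(X)$ is a \emph{phantom} if all its realizations vanish. We write $\DMb(X)$ for the idempotent completion of the Verdier quotient of $DM(X)$ by the phantoms.
\end{definition}

The six operations preserve phantoms. Hence the operations, their adjunctions, the localization triangles and the realizations all descend to $\DMb$.

\begin{lemma}\label{lem:double}
For $N\in\DMb(X)$, the object $N\oplus N[1]$ is isomorphic to the image of an object of $DM(X)$. The realizations are jointly conservative on $\DMb(X)$.
\end{lemma}
\begin{proof}
Write $N$ as the image of an idempotent $e$ on an object of the Verdier quotient. Then $N\oplus N[1]\cong\cone(1-e)$ lies in that quotient, which has the same objects as $DM(X)$. If the realizations of $N$ vanish, this object is a phantom, so $N=0$.
\end{proof}

\begin{para}\label{para:hom}
Let $s:X\to\Spec k$ be the structure map. For $V\in\DMb(k)$ and $M\in\DMb(X)$ we abbreviate $s^*V\otimes M$ to $V\otimes M$. Put $[M,N]=s_*\underline{\Hom}(M,N)\in\DMb(k)$. Then
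\[
\Hom(V,[M,N])=\Hom(V\otimes M,N).
\]
So there are evaluation and composition maps, which make $[M,M]$ an associative algebra and $[M,N]$ a right module over it. The cohomology of a realization of $[M,N]$ is $\Hom^*$ between the realizations of $M$ and $N$, computed on $X_{\bar k}$ or on $X(\C)$.
\end{para}

\subsection{Two lemmas on tensor categories} These are used only in Section \ref{sec:p}. We work in an idempotent complete $\Q$-linear symmetric monoidal category.

Let $\lambda$ be the rectangular partition with $m+1$ rows and $n+1$ columns. We need two results of Berele and Regev \cite{BR}. The Schur functor $S_\lambda$ kills a super vector space of dimension $(m|n)$. The Schur function $s_\lambda$, viewed as a polynomial in the power sums $p_r$, satisfies
\begin{equation}\label{eq:BR}
s_\lambda=\prod_{i=0}^m\prod_{j=0}^n(x_i-y_j)\qquad\text{when}\qquad p_r=\sum_{i=0}^m x_i^r-\sum_{j=0}^n y_j^r .
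\end{equation}
The next lemma is a form of the Cayley--Hamilton theorem for supermatrices \cite[\S 6]{KV}. Trace identities of this kind were applied to motives by Del Padrone and Mazza \cite{DPM}.

\begin{lemma}\label{lem:CH}
Let $F$ be an endomorphism of a dualizable object $M$ with $S_\lambda M=0$. Let $P^+=\prod_{i=1}^m(t-x_i)$ and $P^-=\prod_{j=1}^n(t-y_j)$ be coprime polynomials in $\Q[t]$. Assume that $\tr(F^r)=\sum x_i^r-\sum y_j^r$ for all $r\ge1$. Then $P^+(F)P^-(F)=0$.
\end{lemma}
\begin{proof}
Put $N=(m+1)(n+1)$, and let $\chi_\lambda$ be the character of the symmetric group attached to $\lambda$. The operator $\sum_\sigma\chi_\lambda(\sigma)\,\sigma\circ(F^{\otimes N-1}\otimes1)$ on $M^{\otimes N}$ is zero. Take its partial trace over the first $N-1$ factors. A permutation $\sigma$ contributes $\chi_\lambda(\sigma)F^{r-1}\prod_c\tr(F^{|c|})$, where $r$ is the length of the cycle through $N$ and $c$ runs over the other cycles. Compare this with Frobenius' formula $s_\lambda=\frac1{N!}\sum_\sigma\chi_\lambda(\sigma)\prod_cp_{|c|}$, in which $c$ runs over all cycles. We obtain $Q(F)=0$, where
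\[
Q(t)=\sum_r r\,t^{r-1}\frac{\partial s_\lambda}{\partial p_r},\qquad\text{evaluated at }p_r=\tr(F^r).
\]
Now put $x_0=u$ and $y_0=t$ in \eqref{eq:BR}, and differentiate with respect to $u$ at $u=t$. This gives $Q(t)=\pm P^+(t)P^-(t)\prod_{i,j\ge1}(x_i-y_j)$. The last product is a non-zero rational number.
\end{proof}

The second lemma is the standard fact that a strongly separable algebra is separable; see \cite[\S 2.4]{LP}. We write morphisms on elements. Each variable occurs once in each term, so the formulas make sense in any symmetric monoidal category.

\begin{lemma}\label{lem:sep}
Let $E$ be a dualizable associative algebra whose trace form $b(x,y)=\tr(z\mapsto xyz)$ is a perfect pairing. Let $c'\otimes c'':1\to E\otimes E$ be the copairing. If $L$ is a right $E$-module and $P$ is a left $E$-module, then $\epsilon(h\otimes v)=hc'\otimes c''v$ is an idempotent of $L\otimes P$. For vector spaces, its image maps isomorphically onto $L\otimes_EP$.
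\end{lemma}
\begin{proof}
The form $b$ is symmetric, and $b(xy,z)=b(x,yz)$. We have $xc'\otimes c''=c'\otimes c''x$, since pairing the second factor with $y$ gives $xy$ on both sides. Computing a trace with the duality $b$ gives $b(x,1)=b(xc',c'')=b(x,c'c'')$, so $c'c''=1$. The first identity shows that $\epsilon(hx\otimes v)=\epsilon(h\otimes xv)$. The second then shows that $\epsilon^2=\epsilon$, and that $\epsilon$ induces the identity of $L\otimes_EP$.
\end{proof}

\section{Finite algebras in characteristic zero}\label{sec:zero}

\emph{In this section $k$ is a subfield of $\C$.} Commutative algebras are understood in the $\infty$-categorical sense. Free algebras and relative tensor products are formed in the categories of ind-objects of $\DMb(X)$. The functor $R$ extends to these as a symmetric monoidal functor preserving colimits.

\subsection{Koszul extensions}

\begin{definition}\label{def:finite}
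A \emph{finite algebra} is a commutative algebra $A$ in $\DMb(k)$, together with a morphism of algebras $R(A)\to\Q$, such that the $R(A)$-module $R(A)$ lies in the thick subcategory generated by the module $\Q$.

We write $\DMb(X;A)$ for the thick subcategory of $A$-modules generated by the free modules $A\otimes M$ with $M\in\DMb(X)$, and $A_X$ for its unit. We put
\[
R_A(N)=R(N)\otimes_{R(A)}\Q .
\]
Since $R_A(A\otimes M)=R(M)$, this functor takes values in $D^b_c(X(\C),\Q)$.
\end{definition}

\begin{lemma}\label{lem:modules}
Let $A$ be a finite algebra and let $M,N\in\DMb(X;A)$.
\begin{enumerate}[(a)]
\item The motive underlying $N$ belongs to $\DMb(X)$, and $R(N)$ lies in the thick subcategory generated by $R_A(N)$. In particular $R_A$ is conservative.
\item There is an object $[M,N]\in\DMb(k;A)$ with $\Hom(V,[M,N])=\Hom(V\otimes_AM,N)$. It commutes with extension of the algebra, and $R_A[M,N]=R\Hom(R_AM,R_AN)$.
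\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion of (a) holds for free modules, hence in general. For the second, apply $R(N)\otimes_{R(A)}-$ to the condition in \ref{def:finite}. Conservativity follows from \ref{lem:double}.

In (b), the object $[M,N]$ exists as an ind-object. As $A$ is dualizable, $[A\otimes M_0,A\otimes N_0]=A\otimes[M_0,N_0]$. So all the assertions hold for free modules by \ref{para:hom}, and they pass to cones and retracts.
\end{proof}

An object $F\in\DMb(k;A)$ is called \emph{even} (resp.\ \emph{odd}) if $R_A(F)$ has cohomology only in even (resp.\ odd) degrees. A morphism $u$ of $\DMb(k;A)$ is a \emph{ghost} if $R_A(u)=0$.

\begin{lemma}\label{lem:koszul}
Let $A$ be a finite algebra and let $u:F\to A$ be a ghost with $F$ even. Then there is a morphism of finite algebras $A\to A'$, compatible with the augmentations, such that $u\otimes_AA'=0$.
\end{lemma}
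\begin{proof}
Let $A'=A\otimes_{\Sym_A(F)}A$, where the two algebra maps are defined by $u$ and by $0$. Then $u\otimes_AA'=0$. The Koszul filtration of $A'$ is exhaustive, with graded pieces $\Sym^n_A(F[1])$ for $n\ge0$. These belong to $\DMb(k;A)$. Since $F[1]$ is odd, $R_A$ kills them for large $n$, so they vanish for large $n$. Hence $A'\in\DMb(k;A)$.

As $R_A(u)=0$, the algebra $R_A(A')$ is isomorphic to the finite dimensional exterior algebra $\Lambda=\Sym(R_A(F)[1])$. Augment $R(A')$ through $R(A')\to\Lambda\to\Q$. Applying $R(A')\otimes_{R(A)}-$ to the condition on $A$ shows that $R(A')$ lies in the thick subcategory generated by the module $\Lambda$. Finally $\Lambda$ is a finite extension of shifts of $\Q$.
\end{proof}

\begin{para}\label{para:tower}
Assume from now until \ref{thm:lift} that $k$ is countable. Then $DM(k)$ has countably many isomorphism classes of objects and countable sets of morphisms, and so does each $\DMb(k;A)$. By \ref{lem:koszul} and a diagonal enumeration there is a sequence of finite algebras $1=A_0\to A_1\to\cdots$ such that every ghost $F\to A_n$ with $F$ even becomes zero over some $A_m$. Put
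\[
\cK=\varinjlim_n\DMb(k;A_n),\qquad \cC=\varinjlim_n\DMb(X;A_n).
\]
On these categories we write $R$ for the functor induced by the $R_{A_n}$. For $V\in\cK$ let $H(V)=H^{ev}(V)\oplus H^{odd}(V)$ be the total cohomology of $R(V)$.

Say that the zero object of $\cK$ has \emph{length} $0$. Say that $N$ has length $\le n$ if there is a triangle $N_1\to N\to N_2\to$ with $N_1$ of length $\le n-1$ and $N_2$ even or odd. The category $\cK$ has the following properties.
\begin{enumerate}[(K1)]
\item It is rigid and idempotent complete, and $H$ is a conservative tensor functor.
\item A ghost between two even objects, or between two odd objects, is zero.
\item Every object is a retract of an object of finite length.
\end{enumerate}
Property (K1) is clear, and (K2) follows from the construction by duality. For (K3) we use the basic lemma of Beilinson and Nori \cite[\S 2.5]{HMS}. It gives a filtration of any affine variety $Y$ by closed subvarieties $Y_i$ such that the homology of the pair $(Y_i(\C),Y_{i-1}(\C))$ is concentrated in degree $i$. So the motive of $Y$ has finite length. Objects of finite length form a triangulated subcategory, and (K3) follows from \ref{para:DM}(2).
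\end{para}

\subsection{Even and odd objects} We now describe $\cK$, using only (K1)--(K3).

\begin{lemma}\label{lem:cover}
Let $N\in\cK$.
\begin{enumerate}[(a)]
\item There is a morphism $F\to N$, with $F$ even, which is surjective on $H^{ev}$. We call it an \emph{even cover}.
\item If $u:F\to N$ has even source, there is a morphism $g:F_1\to F$ with $F_1$ even, $ug=0$ and $\operatorname{im}H(g)=\ker H(u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $N$ is even or odd, (a) is trivial. If $N$ is odd, take $F_1=\fib(u)$ in (b). If $N$ is even, let $r$ be the rank of $H(u)$, and let $g$ be the composite
\[
\textstyle\bigwedge^{r+1}F\otimes(\bigwedge^rN)^\vee\longrightarrow F\otimes\bigwedge^rF\otimes(\bigwedge^rN)^\vee\longrightarrow F ,
\]
where the second arrow applies $\bigwedge^ru$ and contracts. By Cramer's rule the image of $H(g)$ is $\ker H(u)$. Then $ug=0$ by (K2).

Both assertions pass to retracts, so we may use induction on the length. Let $N_1\to N\to N_2\to$ be a triangle as in \ref{para:tower}.

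For (a), take an even cover $F\to N_2$ and apply (b) to the composite $F\to N_1[1]$. The resulting morphism $F_1\to N_2$ lifts to $N$. The sum of this lift and an even cover of $N_1$ is an even cover of $N$.

For (b), first apply (b) to the composite $F\to N_2$, obtaining $g':F'\to F$. Lift $ug'$ to $u':F'\to N_1$. Take an even cover $F''\to N_2[-1]$, and let $u'':F''\to N_1$ be its composite with the boundary map. Apply (b) to $(u',u''):F'\oplus F''\to N_1$, obtaining $F_1\to F'\oplus F''$, and let $g$ be the composite $F_1\to F'\to F$. Then $ug=0$, since $u''$ becomes zero in $N$. Conversely, an element of $\ker H(u)$ is the image of some $x'\in H(F')$. The image of $x'$ in $H(N_1)$ dies in $H(N)$, so it is the image of some $x''\in H(F'')$. Then $(x',-x'')$ comes from $H(F_1)$.
\end{proof}

\begin{lemma}\label{lem:ghost}
A ghost with even source factors through an odd object. A composite of two ghosts is zero if its source is even or odd. Every ghost endomorphism is nilpotent.
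\end{lemma}
\begin{proof}
Let $u:F\to N$ be a ghost with $F$ even, and take $g$ as in \ref{lem:cover}(b). Then $H(g)$ is surjective, so $\cone(g)$ is odd, and $u$ factors through it. By shifting, a ghost with odd source factors through an even object.

Let $v:N\to N'$ be a second ghost. Then $\cone(g)\to N\to N'$ factors through an even object $F'$, and the induced ghost $F\to F'$ is zero by (K2). So $vu=0$. The case of an odd source follows by shifting. By induction, a composite of $2n$ ghosts is zero if its source has length $\le n$. The last assertion follows from (K3).
\end{proof}

\begin{lemma}\label{lem:section}
Let $\iota:N\to F'$ be injective on $H^{ev}$, with $F'$ even. Let $v:1\to F'$ be a morphism such that $H(v)$ has image in that of $H(\iota)$. Then there is $\tilde v:1\to N$ with $H(\iota\tilde v)=H(v)$.
\end{lemma}
\begin{proof}
Take an even cover $\rho:F\to N$ and apply \ref{lem:cover}(b) to $(\iota\rho,-v):F\oplus1\to F'$. We obtain an even object $F_1$ and morphisms $\alpha:F_1\to N$ and $\beta:F_1\to1$ such that $\iota\alpha=v\beta$ and $H(\beta)$ is surjective. The object $F_2=\fib(\beta)$ is even. The restriction of $\alpha$ to $F_2$ is a ghost, because $\iota$ is injective on $H^{ev}$. By \ref{lem:ghost} it factors as $F_2\to O\to N$ with $O$ odd.

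The composite $1[-1]\to F_2\to O$ vanishes by (K2), so $F_2\to O$ extends to $F_1$. Subtract the ghost $F_1\to O\to N$ from $\alpha$. The result vanishes on $F_2$, so it has the form $\tilde v\beta$. This $\tilde v$ has the required property.
\end{proof}

\begin{proposition}\label{prop:parity}
Every object $N$ of $\cK$ is a direct sum $N^+\oplus N^-$ with $N^+$ even and $N^-$ odd.
\end{proposition}
\begin{proof}
By \ref{lem:cover}(a) and duality there are morphisms $F\to N\to F'$, with $F$ and $F'$ even, which are respectively surjective and injective on $H^{ev}$. Choose $O\to N\to O'$ in the same way for $H^{odd}$, with $O$ and $O'$ odd. They induce
\[
\iota:N^\vee\otimes N\longrightarrow(F^\vee\otimes F')\oplus(O^\vee\otimes O').
\]
The target is even, and $\iota$ is injective on $H^{ev}(N^\vee\otimes N)=\End(H^{ev}N)\oplus\End(H^{odd}N)$. It sends the projector onto $H^{ev}(N)$ to the class of the pair of morphisms $(F\to N\to F',\,0)$. By \ref{lem:section}, this projector is $H(e)$ for some $e\in\End(N)$. By \ref{lem:ghost}, $e^2-e$ is nilpotent. Hence some polynomial in $e$ is an idempotent with the same realization as $e$.
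\end{proof}

\begin{proposition}\label{prop:G}
There is an affine group scheme $G$ over $\Q$ acting on the tensor functor $H$, with the following properties.
\begin{enumerate}[(a)]
\item Every finite dimensional representation of $G$ is isomorphic to some $H(V)$, and the maps $\Hom_{\cK}(V,V')\to\Hom_G(H(V),H(V'))$ are surjective.
\item $H^2(G,W)=0$ for every representation $W$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\mathcal A$ be the quotient of the additive category $\cK$ by the ideal of ghosts. By \ref{prop:parity} and (K2) it is the product of the full subcategories of $\cK$ formed by the even and by the odd objects. These two are equivalent under the shift.

Let $f:F\to F'$ be a morphism of even objects. Then $H(\fib(f)^+)=\ker H(f)$. A morphism from an even object to $F$ which is killed by $f$ lifts to $\fib(f)$. By (K2) it factors uniquely through $\fib(f)^+$. So $\fib(f)^+$ is a kernel of $f$ in $\mathcal A$, and dually $\cone(f)^+$ is a cokernel. As $H$ preserves these and is conservative, $\mathcal A$ is abelian and $H$ is exact and faithful on it. It is also a rigid tensor category with $\End(1)=\Q$. Change its symmetry by a sign on pairs of odd objects. Then $H$ is a fibre functor, and (a) follows from Tannaka duality \cite[Theorem 2.11]{DeMi}.

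For (b), we first show that $\Ext^1_{\mathcal A}(F,-)$ preserves epimorphisms. It is enough to consider even objects. By conservativity, a short exact sequence of even objects is part of a triangle. Consider an extension of $F$ by $F''$, with boundary map $\partial:F\to F''[1]$, and an epimorphism $F'\to F''$ with kernel $F_0$. The composite $F\to F''[1]\to F_0[2]$ vanishes by (K2). So $\partial$ lifts to $F\to F'[1]$. The fibre of the lift is an extension of $F$ by $F'$ which induces the given one.

Thus $H^1(G,-)$ preserves surjections of finite dimensional representations. It commutes with filtered colimits, so it preserves all surjections. Embed $W$ in an injective representation $I$. Then $H^2(G,W)=H^1(G,I/W)$ is a quotient of $H^1(G,I)=0$.
\end{proof}

\subsection{Lifting direct summands}

\begin{para}\label{para:Phi}
Fix $M\in\cC$, and put
\[
\sE=H[M,M]=\Hom^*(RM,RM),\qquad \Phi(N)=H[M,N]=\Hom^*(RM,RN).
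\]
Then $\sE$ is a finite dimensional algebra on which $G$ acts. By an \emph{equivariant module} we mean a finite dimensional right $\sE$-module with a compatible action of $G$. Each $\Phi(N)$ is one.

Call $N\in\cC$ \emph{admissible} if $R(N)$ is a retract of a finite sum of shifts of $R(M)$. For such $N$ and any $N'\in\cC$, Yoneda's lemma gives a $G$-equivariant isomorphism
\begin{equation}\label{eq:yoneda}
H[N,N']=\Hom^*(RN,RN')\xrightarrow{\ \cong\ }\Hom_{\sE}(\Phi(N),\Phi(N')).
\end{equation}
Since $\Hom(N,N')=\Hom(1,[N,N'])$, it follows from \ref{prop:G}(a) that every morphism of equivariant modules $\Phi(N)\to\Phi(N')$ comes from a morphism $N\to N'$.
\end{para}

\begin{proposition}\label{prop:realize}
Every equivariant module $\sP$ which is projective over $\sE$ is isomorphic to $\Phi(N)$ for an admissible $N$.
\end{proposition}
\begin{proof}
Call an equivariant module \emph{realizable} if it is isomorphic to $\Phi(N)$ with $N$ admissible. We make four observations.

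(1) For a finite dimensional representation $W=H(V)$ of $G$, the \emph{induced} module $W\otimes\sE=\Phi(V\otimes M)$ is realizable.

(2) Retracts of realizable modules are realizable. Indeed, an equivariant idempotent of $\Phi(N)$ lifts to an endomorphism $e$ of $N$. Then $\nu=e^2-e$ corresponds to a ghost $1\to[N,N]$. Its square corresponds to a morphism which factors through $\nu\otimes\nu:1\to[N,N]\otimes[N,N]$, so $\nu^2=0$ by \ref{lem:ghost}. Hence $e$ can be replaced by an idempotent.

(3) If a morphism of realizable modules has an $\sE$-linear left inverse, its cokernel is realizable. Indeed, lift it to $\delta:N_1\to N_0$. By \eqref{eq:yoneda}, $R(\delta)$ is a split monomorphism. So $\cone(\delta)$ is admissible and realizes the cokernel.

(4) An extension $0\to\sF_1\to\sY\to W\otimes\sE\to0$ with $\sF_1$ induced is realizable. Indeed, let $W'\subset\sY$ be the preimage of $W\otimes1$, which is a representation of $G$ containing $\sF_1$. There is an exact sequence
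\[
0\to\sF_1\otimes\sE\to(W'\otimes\sE)\oplus\sF_1\to\sY\to0,
\]
with maps $x\otimes a\mapsto(x\otimes a,-xa)$ and $(y\otimes a,x)\mapsto ya+x$. It splits over $\sE$ because $\sY$ is projective, so (1) and (3) apply.

Now put $\sF_0=\sP\otimes\sE$, let $\Omega$ be the kernel of the action map $\sF_0\to\sP$, and put $\sF_1=\Omega\otimes\sE$. As $\sP$ is projective, its equivariant extensions by a module $\sY$ are classified by $H^1(G,\Hom_{\sE}(\sP,\sY))$. By \ref{prop:G}(b) this functor of $\sY$ preserves surjections. So the extension $0\to\Omega\to\sF_0\to\sP\to0$ is the pushout, along $\sF_1\to\Omega$, of an extension $0\to\sF_1\to\sY\to\sP\to0$. The pushout square gives an exact sequence
\[
0\to\sF_1\to\sY\oplus\Omega\to\sF_0\to0 .
\]
By (4) and (2), $\Omega$ is realizable. By (3), so is $\sP$.
\end{proof}

\begin{theorem}\label{thm:lift}
Let $k$ be any subfield of $\C$, and let $f:M\to M'$ be a morphism in $DM(X)$. Suppose that $R(M)=P\oplus Q$, that $R(f)$ vanishes on $Q$, and that the right ideal
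\[
J=\{\psi\in\Hom^*(P,P)\mid R(f)\circ\psi=0\}
\]
is nilpotent. Then there are a finite algebra $A$, a morphism $g:N\to A\otimes M'$ in $\DMb(X;A)$, and an isomorphism $R_A(N)\cong P$ which identifies $R_A(g)$ with $R(f)|_P$.
\end{theorem}
\begin{proof}
By continuity $X$ and $f$ are defined over a countable subfield. Extension of the base field inside $\C$ commutes with $R$, so it preserves phantoms and finite algebras. We may therefore assume that $k$ is countable. It is then enough to construct $g$ in $\cC$, since it will come from some $A_n$.

Let $\sP=\Hom^*(RM,P)$, a projective $\sE$-module, and let $\mathsf S$ be the image of $\Phi(f):\sE\to\Phi(M')$, an equivariant module. As $R(f)$ vanishes on $Q$, it induces a surjection $q:\sP\to\mathsf S$. The endomorphisms $\phi$ of $\sP$ with $q\phi=q$ form the unipotent group $1+J$. So $q$ is a projective cover, and it remains one over $\overline\Q$.

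\emph{An equivariant structure on $\sP$.} Let $G_0$ be the image of $G$ in $GL(\sE)$. Let $\widetilde G\subset G_0\times GL(\sP)$ be the algebraic group of pairs $(\gamma,\phi)$ such that
\[
\phi(xa)=\phi(x)\gamma(a)\quad(x\in\sP,\ a\in\sE),\qquad q\phi=\gamma q .
\]
For $\gamma\in G_0(\overline\Q)$, twist the module structure of $\sP\otimes\overline\Q$ by $\gamma$. The map $\gamma^{-1}q$ makes the result another projective cover of $\mathsf S\otimes\overline\Q$. By uniqueness of projective covers, $\widetilde G\to G_0$ is surjective.

Its kernel $1+J$ is filtered by the normal subgroups $1+J^n$, whose successive quotients are the vector groups $J^n/J^{n+1}$. We lift $G\to G_0$ through these quotients one at a time. A torsor under a vector group over an affine scheme is trivial, so the obstructions lie in the groups $H^2(G,J^n/J^{n+1})$. They vanish by \ref{prop:G}(b). We obtain a homomorphism $G\to\widetilde G$, which makes $\sP$ an equivariant module and $q$ an equivariant map.

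\emph{Construction of $g$.} By \ref{prop:realize} there is an equivariant isomorphism $\theta:\Phi(N)\to\sP$ with $N$ admissible. By \ref{para:Phi}, $q\theta=\Phi(g)$ for some $g:N\to M'$. By Yoneda's lemma we may view $\theta$ as an element of $\Hom^*(RN,P)$ and $\theta^{-1}$ as an element of $\Hom^*(P,RN)$. Let $\theta_0$ and $\theta_0'$ be their components of degree zero. Then $R(f)\theta_0=R(g)$ and $R(g)\theta_0'=R(f)|_P$. Hence $\theta_0\theta_0'$ lies in $1+J$, and $\theta_0$ is a split epimorphism. Since $\dim\Phi(N)=\dim\sP$ and $N$ is admissible, $\theta_0$ is an isomorphism.
\end{proof}

\section{Morel's weight truncations in positive characteristic}\label{sec:p}

\emph{In this section all fields have characteristic $p>0$.} We use the following results of Deligne \cite[3.3.5, 3.4.1, 6.1.11]{WeilII}, in which $S$ is a connected smooth $\Fp$-scheme. The six operations preserve mixed complexes, so the realizations of objects of $\DMb(S)$ are mixed. A lisse mixed sheaf on $S$ is an iterated extension of lisse pure sheaves. A lisse pure sheaf is semisimple on $\overline S=S\otimes\overline{\mathbb F}_p$. If a lisse mixed sheaf $\mathcal F$ has weights $\ge w$, then $H^i(\overline S,\mathcal F)$ has weights $\ge w+i$.

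\subsection{Weights over the prime field} The \emph{weights} of $V\in\DMb(\Fp)$ are the weights of the eigenvalues of Frobenius on the groups $H^i(R_\ell V)$, for all $i$ and $\ell$.

\begin{proposition}\label{prop:prime}
Every $V\in\DMb(\Fp)$ is a finite direct sum $\bigoplus_wV_w$, where $V_w$ has no weight other than $w$. If $V$ and $V'$ have no weight in common, then $\Hom(V,V')=0$.
\end{proposition}
\begin{proof}
The Frobenius morphisms of smooth $\Fp$-schemes commute with finite correspondences and with products. Through Voevodsky's construction they define an endomorphism $F$ of the identity functor of $DM(\Fp)$ which commutes with shifts. We normalize it to act on $h(Y)(n)$ as $p^{-n}\mathrm{Fr}_Y^*$. It descends to $\DMb(\Fp)$.

Let $Y$ be smooth and projective. By \cite{WeilI}, the characteristic polynomial $P_i$ of $F$ on $H^i(\overline Y,\Q_\ell)$ has rational coefficients and is independent of $\ell$, and its roots have weight $i$. Let $P^+$ and $P^-$ be the products of the $P_i$ for $i$ even and $i$ odd, and let $m$ and $n$ be their degrees. The traces $\tr(F^r)$ lie in $\End_{DM}(1)=\Q$, so they can be computed in a realization. Moreover $S_\lambda h(Y)$ is a phantom. By \ref{lem:CH}, $\prod_iP_i(F)=0$ in $\DMb(\Fp)$. Hence $h(Y)=\bigoplus_ih^i(Y)$, with $P_i(F)=0$ on $h^i(Y)$.

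Let $\mathcal T_w$ be the thick subcategory generated by the $h^i(Y)(n)$ with $i-2n=w$. Its objects have no weight other than $w$. A morphism between shifts of generators of different $\mathcal T_w$ is killed by two coprime polynomials in $F$, so it is zero. Thus the $\mathcal T_w$ are mutually orthogonal, and the finite direct sums of their objects form a thick subcategory. By \ref{para:DM}(2) this is all of $\DMb(\Fp)$. Finally, by conservativity, $V_w=0$ unless $w$ is a weight of $V$.
\end{proof}

\subsection{Weight truncations over a field} A \emph{model} of a field $K$ is the spectrum of a smooth $\Fp$-subalgebra of $K$. By generic smoothness, $K$ is the filtered union of these subalgebras.

\begin{lemma}\label{lem:cont}
We have $\DMb(K)=\varinjlim\DMb(S)$, the limit being over the models of $K$. If $\eta$ is a generic point of $X$, then $\DMb(\eta)=\varinjlim\DMb(U)$, the limit being over the open neighbourhoods of $\eta$.
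\end{lemma}
\begin{proof}
Both statements hold for $DM$. So it is enough to show that a phantom over the field extends to a phantom over some $S$, or some $U$. It extends to a dualizable object over a connected $S$ or $U$. The realizations of this extension have lisse cohomology sheaves which vanish at a point, so they vanish.
\end{proof}

\begin{para}
Let $S$ be a connected smooth $\Fp$-scheme and let $M\in\DMb(S)$ be dualizable. The \emph{weights} of $M$ are the punctual weights of the lisse sheaves $\cH^i(R_\ell M)$, for all $i$ and $\ell$. They can be read off at any closed point, so they are unchanged by pullback to another connected smooth $\Fp$-scheme. By \ref{lem:cont} we may therefore define the weights of an object of $\DMb(K)$ as those of any dualizable extension to a model.
\end{para}

In the next two lemmas, $S$ is connected and smooth over $\Fp$, and $[-,-]$ takes values in $\DMb(\Fp)$.

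\begin{lemma}\label{lem:orth}
Let $M,N\in\DMb(S)$ be dualizable, with weights $\le a$ and $>a$ respectively. Then $\Hom(M,N)=0$.
\end{lemma}
\begin{proof}
The object $M^\vee\otimes N$ has positive weights. By Deligne's bound, so does $[M,N]$. Hence $\Hom(1,[M,N])=0$ by \ref{prop:prime}.
\end{proof}

\begin{lemma}\label{lem:lowest}
Let $M,P\in\DMb(S)$ be dualizable and let $a\in\Z$. Assume the following for every $\ell$.
\begin{enumerate}[(i)]
\item The sheaf $\cH^i(R_\ell M)$ vanishes for $i<a$ and is pure of weight $i$ for $i\ge a$.
\item We have $R_\ell P=\mathcal P[-a]$ with $\mathcal P$ pure of weight $a$, and $\mathcal F=\cH^a(R_\ell M)$ embeds in $\mathcal P$.
\end{enumerate}
Then there is a morphism $M_a\to M$, with $M_a$ dualizable of weight $a$, whose cone has weights $>a$.
\end{lemma}
\begin{proof}
Let $E=[P,P]_0$ and $L=[P,M]_0$ be the summands of weight zero. By \ref{prop:prime}, $E$ is a subalgebra of $[P,P]$ and $L$ is a right $E$-module. The group $H^r(\overline S,\mathcal P^\vee\otimes\cH^{a+t}(R_\ell M))$ has weights $\ge r+t$. For $r=t=0$ it embeds in a stalk, so it is pure of weight zero. The same applies with $P$ in place of $M$. Hence
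\[
R_\ell(E)=\End_{\overline S}(\mathcal P),\qquad R_\ell(L)=\Hom_{\overline S}(\mathcal P,\mathcal F),
\]
both in degree zero.

Since $\mathcal P$ is semisimple on $\overline S$, the algebra $R_\ell(E)$ is semisimple, and its trace form is non-degenerate. By conservativity the trace form of $E$ is a perfect pairing. Let $M_a$ be the image of the idempotent of $L\otimes P$ given by \ref{lem:sep}, and map it to $M$ by evaluation. The realization of $M_a$ is concentrated in degree $a$. On $\overline S$, the induced map on $\cH^a$ is
\[
\Hom(\mathcal P,\mathcal F)\otimes_{\End(\mathcal P)}\mathcal P\longrightarrow\mathcal F .
\]
This is an isomorphism, because $\mathcal F$ is a retract of $\mathcal P$ on $\overline S$.
\end{proof}

\begin{proposition}\label{prop:field}
For every field $K$ and every $a\in\Z$, the objects of weights $\le a$ and the objects of weights $>a$ form a $t$-structure on $\DMb(K)$.
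\end{proposition}
\begin{proof}
We may assume that $K$ is perfect. Both classes are thick, and they are orthogonal by \ref{lem:cont} and \ref{lem:orth}. It follows that the objects which admit a truncation triangle form a thick subcategory \cite[\S 2.1]{Vaish}. In view of Tate twists, it is enough to construct $w_{\le a}h(Y)\to h(Y)\to w_{>a}h(Y)\to$ for all $a$ and all connected smooth projective $Y$. We use induction on $a$, the case $a<0$ being trivial. Let $n=\dim Y$.

\emph{Case $n\le a$.} Then $2n-a-1<a$, so $h(Y)$ has a truncation triangle at level $2n-a-1$. Dualize it and use $h(Y)\cong h(Y)^\vee(-n)[-2n]$. This replaces a weight $w$ by $2n-w$, and gives the triangle at level $a$.

\emph{Case $n>a$.} Choose a smooth complete intersection $Y'\subset Y$ of ample divisors, of dimension $a$; for $K$ finite use \cite{Poonen}. By the first case and the induction hypothesis we can form
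\[
P=\cone\big(w_{\le a-1}h(Y')\to w_{\le a}h(Y')\big),\qquad M=w_{>a-1}h(Y).
\]
Spread these objects and their defining triangles out to a model $S$, over which $Y'\subset Y$ extends to an inclusion of smooth projective families $f'$ and $f$. The sheaves $R^if_*\Q_\ell$ and $R^if'_*\Q_\ell$ are pure of weight $i$, and the boundary maps of a truncation triangle vanish on cohomology sheaves for reasons of weight. Hence $R_\ell P=R^af'_*\Q_\ell[-a]$, while $\cH^i(R_\ell M)$ is $R^if_*\Q_\ell$ for $i\ge a$ and zero otherwise. By the weak Lefschetz theorem, \ref{lem:lowest} applies. The cone $C$ of $M_a\to M$ has weights $>a$. The fibre of $h(Y)\to C$ is an extension of $M_a$ by $w_{\le a-1}h(Y)$, so it has weights $\le a$.
\end{proof}

\subsection{Weight truncations over a base} Let $X$ be of finite type over a field $k$. We may assume that $k$ is perfect and $X$ is reduced. For $x\in X$, let $i_x:\overline{\{x\}}\hookrightarrow X$ be the inclusion of its closure and let $d_x$ be the dimension of this closure. Following \cite{Vaish}, we write $x^!M$ for the restriction of $i_x^!M$ to $x$.

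\begin{definition}\label{def:t}
A \emph{profile} is a function $D:\Z_{\ge0}\to\Z$ with $|D(r)-D(r-1)|\le1$. Put $a(x)=D(d_x)-d_x$ and
\begin{align*}
{}^w\DMb^{\le D}(X)&=\{M\in\DMb(X)\mid x^*M\text{ has weights }\le a(x)\text{ for all }x\in X\},\\
{}^w\DMb^{>D}(X)&=\{M\in\DMb(X)\mid x^!M\text{ has weights }>a(x)\text{ for all }x\in X\}.
\end{align*}
\end{definition}

Both are thick subcategories. Given a stratification of $X$ with inclusions $i_Z:Z\hookrightarrow X$, membership in the first can be tested on the objects $i_Z^*M$, and membership in the second on the $i_Z^!M$.

Let $Z$ be regular and connected. Call $M\in\DMb(Z)$ \emph{smooth} if it is the pullback of a dualizable object along a morphism from $Z$ to a connected smooth $\Fp$-scheme. Then the objects $x^*M$ all have the same weights, which we call the weights of $M$. By \ref{lem:cont}, every object of $\DMb(X)$ is smooth on a neighbourhood of each generic point.

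\begin{lemma}\label{lem:smooth}
Let $Z$ be regular and connected of dimension $r$, and let $M\in\DMb(Z)$ be smooth. Then $M$ lies in ${}^w\DMb^{\le D}(Z)$ (resp.\ ${}^w\DMb^{>D}(Z)$) if and only if its weights are $\le D(r)-r$ (resp.\ $>D(r)-r$).
\end{lemma}
\begin{proof}
Necessity is the condition at the generic point $\eta$. Let $x$ have codimension $c$. The condition on $D$ gives $a(\eta)\le a(x)\le a(\eta)+2c$. Since $M$ is dualizable, absolute purity gives $x^!M\cong x^*M(-c)[-2c]$, whose weights exceed those of $M$ by $2c$. Sufficiency follows.
\end{proof}

\begin{theorem}\label{thm:base}
For every profile $D$, the pair $({}^w\DMb^{\le D}(X),{}^w\DMb^{>D}(X))$ is a $t$-structure on $\DMb(X)$.
\end{theorem}
\begin{proof}
This is the punctual gluing argument of \cite{VaishPunctual}. We use Noetherian induction. Let $\eta$ be a generic point. Below, $j:U\hookrightarrow X$ is a sufficiently small neighbourhood of $\eta$, with closed complement $i:Z\hookrightarrow X$.

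Let $f:M\to N$ be a morphism from the first subcategory to the second. By \ref{prop:field}, $\eta^*f=0$, so $j^*f=0$ by \ref{lem:cont}. Hence $f$ comes from a morphism $i^*M\to i^!N$, which is zero by induction.

Now let $M$ be arbitrary. The truncation triangle of $\eta^*M$ at level $a(\eta)$ extends to a triangle $M'\to j^*M\to M''\to$ of smooth objects on $U$. By \ref{lem:smooth} this is a truncation triangle on $U$. As in \cite[1.4.10]{BBD}, put
\[
L=\fib(M\to j_*M''),\qquad B=\fib(L\to i_*w_{>D}i^*L),\qquad C=\cone(B\to M).
\]
Then $j^*B=M'$ and $i^*B=w_{\le D}i^*L$, while $j^*C=M''$ and $i^!C=w_{>D}i^*L$. So $B\to M\to C\to$ is the required triangle.
\end{proof}

\begin{remark}
The generators used in \cite[\S 3.2]{Vaish} for the two halves of the truncation at level $i$ have weights $\le i$ and $>i$ respectively. So the functor $DM(X)\to\DMb(X)$ carries each of the three truncations of \cite{Vaish} to the corresponding truncation above.
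\end{remark}

\begin{proposition}\label{prop:real}
\leavevmode
\begin{enumerate}[(a)]
\item If $k$ is finite and $D$ is monotone, then $R_\ell\circ w_{\le D}\cong w_{\le D}\circ R_\ell$, where the truncation on the right is that of \cite{Morel,NV}.
\item Let $S$ be a model of $k$ of dimension $s$, let $\mathcal X$ be of finite type over $S$, and let $u:X=\mathcal X\times_S\Spec k\to\mathcal X$ be the projection. Put $D_s(r)=D(\max(r-s,0))+s$, and view $\mathcal X$ as an $\Fp$-scheme. Then $u^*\circ w_{\le D_s}\cong w_{\le D}\circ u^*$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $B\to M\to C\to$ be a truncation triangle, on $X$ in case (a) and on $\mathcal X$ in case (b). Choose a stratification by regular connected subschemes $Z$ such that all the $i_Z^*B$ and $i_Z^!C$ are smooth.

(a) By \ref{lem:smooth}, the cohomology sheaves of $i_Z^*R_\ell B$ are lisse of weights $\le D(\dim Z)-\dim Z$, and those of $i_Z^!R_\ell C$ are lisse of weights $>D(\dim Z)-\dim Z$. These are the conditions which define the $\ell$-adic $t$-structure. So $R_\ell$ takes our triangle to a truncation triangle.

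(b) The morphism $\Spec k\to S$ is a composite of limits of smooth morphisms and of finite radicial morphisms. By smooth base change, separatedness and continuity, $u^*$ commutes with direct images by immersions, and hence with $i_Z^!$. As $k$ is perfect, we can refine the stratification so that each $u^{-1}(Z)_{red}$ is smooth over $k$. This scheme is empty or purely of dimension $r=\dim Z-s$, and in the second case $D_s(\dim Z)-\dim Z=D(r)-r$. The pullback of a smooth object is smooth with the same weights. By \ref{lem:smooth}, $u^*$ takes our triangle to a truncation triangle.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Motivic intersection complex} Let $X$ be an irreducible variety of dimension $d$ over $k$, and let $j:U\hookrightarrow X$ be a regular dense open subset.

\begin{theorem}\label{thm:IC0}
Let $k\subset\C$. There are a finite algebra $A$ and an object $IM_X\in\DMb(X;A)$ with $j^*IM_X\cong A_U$ and $R_A(IM_X)\cong IC_X$.
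\end{theorem}
\begin{proof}
Let $\pi:Y\to X$ be a projective resolution of singularities which is an isomorphism over $U$, and let $f:\pi_*1_Y\to j_*1_U$ be the restriction map. By the decomposition theorem (\cite[6.2.5]{BBD}; see \cite{dCM2} for rational coefficients), $R(\pi_*1_Y)=IC_X\oplus Q$ with $j^*Q=0$. By adjunction $R(f)$ vanishes on $Q$.

The ideal $J$ of \ref{thm:lift} consists of the $\psi\in\Hom^*(IC_X,IC_X)$ with $j^*\psi=0$, and it is graded. It is zero in negative degrees because $IC_X[d]$ is perverse. It is zero in degree $0$ because an endomorphism of an intermediate extension is determined by its restriction to $U$. So $J$ is nilpotent.

Now \ref{thm:lift} gives a morphism $IM_X\to A\otimes j_*1_U$ which realizes to $IC_X\to Rj_*\Q_U$. Its restriction to $U$ is an isomorphism, by the conservativity of $R_A$.
\end{proof}

\begin{para}\label{para:EC}
Now let $k$ have characteristic $p$, and let $D$ be a monotone profile with $\id\le D\le d$ on $\{0,\dots,d\}$. We may again assume that $k$ is perfect. Spread $U\subset X$ out to $\mathcal U\subset\mathcal X$ over a model $S$ of $k$, with $\mathcal X$ irreducible and $\mathcal U$ smooth over $S$. In the notation of \ref{prop:real}(b), put $EC^D_X=u^*EC^{D_s}_{\mathcal X}$. For $k$ finite and $S=\Spec k$ this is the complex of \cite{NV}.

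For the constant profile $D=d$ we have $EC^{d+s}_{\mathcal X}=IC_{\mathcal X}$ by \cite[3.1.4]{Morel}. Intermediate extension commutes with restriction to the generic fibre and with extension of the base field, so $EC^d_X=IC_X$.
\end{para}

\begin{theorem}\label{thm:ICp}
In the situation of \ref{para:EC}, the object $EM^D_X=w_{\le D}j_*1_U$ of $\DMb(X)$ is independent of $U$, and $R_\ell(EM^D_X)\cong EC^D_X$ for all $\ell\ne p$.
\end{theorem}
\begin{proof}
Let $j':V\hookrightarrow X$ be a dense open subset of $U$, and let $C$ be the fibre of $j_*1_U\to j'_*1_V$. Then $x^!C=0$ unless $x\in U-V$. For such a point $x$, of codimension $c\ge1$, we have $x^!C=1(-c)[-2c]$. Its weight $2c$ exceeds $a(x)$, because $a(x)\le d-d_x=c$. So $w_{\le D}C=0$, which proves the independence of $U$.

By \ref{prop:real}(b) and its proof, $EM^D_X=u^*EM^{D_s}_{\mathcal X}$. By \ref{prop:real}(a), the realization of $EM^{D_s}_{\mathcal X}$ is $EC^{D_s}_{\mathcal X}$.
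\end{proof}

\begin{theorem}\label{thm:constructible}
\leavevmode
\begin{enumerate}[(a)]
\item Let $k\subset\C$. There are a motive $N\in DM(X)$ and a non-zero finite dimensional graded vector space $T$ such that ${}^pH^{d+i}(R(N))\cong IC_X[d]\otimes T^i$ for all $i$.
\item Let $k$ have characteristic $p$, and let $D$ be as in \ref{para:EC}. There is a motive $N\in DM(X)$ such that $R_\ell(N)\cong EC^D_X\oplus EC^D_X[1]$ for all $\ell\ne p$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (b) follows from \ref{thm:ICp} and \ref{lem:double}.

For (a), let $N_0\in\DMb(X)$ be the motive underlying the module $IM_X$ of \ref{thm:IC0}. By \ref{lem:modules}(a), $R(N_0)$ lies in the thick subcategory generated by $IC_X$. So no constituent of its perverse cohomology sheaves is supported on $X-U$. Each of these sheaves is therefore the intermediate extension of its restriction to $U$. But $j^*R(N_0)$ is the constant complex $R(A)$. Hence
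\[
{}^pH^{d+i}(R(N_0))\cong IC_X[d]\otimes H^i(R(A)).
\]
The algebra $R(A)$ is non-zero because it is augmented. By \ref{lem:double}, we can take for $N$ an object of $DM(X)$ with image $N_0\oplus N_0[1]$.
\end{proof}

\subsection{Relation with conservativity} We end by determining when the quotient by phantoms can be dropped from \ref{thm:base}.

\begin{proposition}\label{prop:conserv}
The following are equivalent.
\begin{enumerate}[(a)]
\item Every phantom in $DM(\Fp)$ is zero.
\item For every field $k$ of characteristic $p$, every $X$ of finite type over $k$ and every profile $D$, the conditions of \ref{def:t} define a $t$-structure on $DM(X)$.
\end{enumerate}
When they hold, each $EC^D_X$, and in particular $IC_X$, is the realization of an object of $DM(X)$.
\end{proposition}
\begin{proof}
A phantom satisfies both conditions of \ref{def:t}, so (b) implies (a).

Assume (a). If $M$ is a phantom on a smooth $\Fp$-scheme, then $[M,M]$, formed in $DM(\Fp)$, is a phantom. So $\End(M)=0$ and $M=0$. By the proof of \ref{lem:cont}, there is then no non-zero phantom over any field of characteristic $p$. By continuity, localization and Noetherian induction there is none over $X$. Thus $\DMb(X)=DM(X)$, and we conclude by \ref{thm:base} and \ref{thm:ICp}.
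\end{proof}

\end{document}
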